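\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\def\ox{\otimes}
\def\M{\mathbb M}
\def\id{\mathsf{id}}
\def\pibarL{\overline\sqcap^L}
\def\pibarR{\overline\sqcap^R}
\def\piR{{\sqcap}^R}
\def\op{\mathsf{op}}
\def\cop{\mathsf{cop}}

\begin{document}

\title{Base algebras and modules of weak multiplier bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given, directly from the axioms, of the theorems of B\"ohm,
G\'omez-Torrecillas and L\'opez-Centella that the base algebras of a regular
weak multiplier bialgebra are coseparable co-Frobenius coalgebras, and that
its modules form a monoidal category under the tensor product over the base.
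The coalgebra structure is read off from a single bilinear form. Fullness of
the comultiplication, a hypothesis of both theorems, is shown to hold
automatically.
\end{abstract}
\maketitle

\section*{Introduction}

In the linear span of a small category, the identity arrows span a direct sum
of copies of the ground field, and representations of the category are
tensored over this subalgebra. In a {\em weak bialgebra} \cite{WHAI,Nill} the
same role is played by a separable Frobenius algebra, the {\em base algebra}.
The span of a category with infinitely many objects has no unit, and {\em weak
multiplier bialgebras} were introduced by B\"ohm, G\'omez-Torrecillas and
L\'opez-Centella in \cite{BGL} to cover such examples. Their main structure
theorem \cite[Theorems 4.4 and 4.6]{BGL} concerns a regular weak multiplier
bialgebra $A$ with a right full comultiplication. It says that the base algebra
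$R$ is a coseparable co-Frobenius coalgebra, with local units and a Nakayama
automorphism. They deduce that the idempotent non-degenerate $A$-modules form a
monoidal category via $\ox_R$ \cite[Theorem 5.6]{BGL}.

The proof in \cite{BGL} develops a calculus of four counital maps
$A\to\M(A)$. Exchange identities between them are used to construct a
multiplier $F$ on $A\ox A$, then a comultiplication on $R$, and then two
formulae for it, one for each counit axiom. Local units, the co-Frobenius
property and the Nakayama automorphism are imported from coalgebra theory
\cite{BoGT,CDN}. In \cite{BGLack} the coseparable comonoid and the monoidal
category are constructed in braided monoidal categories, by string diagrams and
under a substitute for fullness. In \cite{Bo,KaVD} the results are quoted from
\cite{BGL}, and fullness is kept as a hypothesis.

The aim of this paper is to prove both theorems by elementary linear algebra.
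Two observations make this possible. First, the two candidates for $R$, the
left legs of $(1\ox A)E$ and of $E(1\ox A)$ for the canonical idempotent $E$,
coincide simply because the multiplication of $A$ is non-degenerate. Hence
fullness need not be assumed: it follows from the axioms, which seems not to
have been noticed before. Second, the form $\epsilon(ab)$ descends to a
non-degenerate form on $R$, and the multiplication of $R$ has a transpose for
this form which is also a section. It follows that $R$ is a union of finite
dimensional unital ideals, and all the claimed properties of $R$ are then
immediate. Neither $F$, nor the exchange identities, nor any coalgebra theory is
needed. Apart from the definition and basic properties of multiplier algebras,
the only result we quote is the extension theorem needed to state the axioms.

Several ingredients are known. Lemmas \ref{lem:basic}, \ref{lem:sym},
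\ref{lem:coproduct} and \ref{lem:tau} collect the identities of \cite[Sections
2--5]{BGL} that we still need. They are proved here in full, in part by the
same computations. The use of the form $\epsilon(ab)$, and of $E$ to cut down
tensor products, goes back to the unital theory \cite{WHAI,Nill}. That the
comultiplication of a Frobenius algebra is the transposed multiplication is
classical, see \cite{Abrams}. Arguments with legs of tensors are taken from the
work of Van Daele and his coauthors; compare \cite[Lemma 1.11]{VDW},
\cite[Proposition 2.1]{KaVD} and the construction of local units in
\cite[Proposition 1.10]{VD}. The closest relatives of our Proposition
\ref{prop:frob} are the description of regular separability idempotents over
$\mathbb C$ in \cite[Section 4]{VD}, and the separating functionals of
\cite[Section 2]{TiVD}, for which local units and the Nakayama automorphism are
assumed.

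Section \ref{sec:prelims} fixes the conventions, and Section \ref{sec:ax}
recalls the axioms and establishes their symmetries. Fullness is proved in
Section \ref{sec:base}, the structure theorem in Section \ref{sec:sF}, and the
theorem on modules in Section \ref{sec:mod}. Antipodes, the subject of
\cite[Section 6]{BGL}, are not considered.

\section{Preliminaries on multipliers and modules}\label{sec:prelims}

We work over an arbitrary field $k$. Algebras are associative and need not have
a unit. A product of subspaces means the linear span of the products of their
elements. The following lemma will be applied to either tensor factor.

\begin{lemma}\label{lem:leg}
Let $U\subseteq V$ and $W$ be vector spaces, let $f_j:W\to W_j$ be linear maps
with zero common kernel, and let $x\in V\ox W$. If $(\id\ox f_j)(x)\in U\ox W_j$
for all $j$, then $x\in U\ox W$. In particular (take $U=0$), the elements
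$(\id\ox f_j)(x)$ determine $x$.
\end{lemma}

\begin{proof}
Extend a basis of $U$ to a basis $\{v_i\}$ of $V$ and write $x=\sum v_i\ox
w_i$. If $v_i\notin U$, then $f_j(w_i)=0$ for all $j$, so $w_i=0$.
\end{proof}

A right module $V$ over an algebra $B$ is {\em idempotent} if $VB=V$, and {\em
non-degenerate} if $vB=0$ implies $v=0$. The modules with both properties form
a category $M_{(B)}$. For the rest of this section, $B$ and $C$ are algebras
having both properties as left and as right modules over themselves. By Lemma
\ref{lem:leg}, $B\ox C$ is again such an algebra, and $V\ox W\in M_{(B\ox C)}$
for $V\in M_{(B)}$ and $W\in M_{(C)}$.

A {\em multiplier} $m$ on $B$ is a pair of linear maps $b\mapsto mb$ and
$b\mapsto bm$ on $B$ such that $a(mb)=(am)b$. The multipliers form a unital
algebra $\M(B)$ containing $B$ as an ideal, and each of $mB=0$ and $Bm=0$
implies $m=0$. We regard $\M(B)\ox\M(C)$ as a subalgebra of $\M(B\ox C)$. If
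$\gamma:B\to\M(C)$ is a multiplicative linear map with $\gamma(B)C=eC$ and
$C\gamma(B)=Ce$ for an idempotent $e\in\M(C)$, then $\gamma$ has a unique
multiplicative linear extension to $\M(B)$ taking $1$ to $e$ \cite[Proposition
A.3]{VDW}. We denote the extension by $\gamma$ too.

Any $V\in M_{(B)}$ is an $\M(B)$-module via $(vb)m:=v(bm)$. This is well
defined by non-degeneracy, because $(\sum v_i(b_im))c=(\sum v_ib_i)(mc)$ for
$c\in B$. For a multiplicative linear map $\gamma:\M(B)\to\M(C)$, and a linear
map $f$ from $W\in M_{(C)}$ to $V\in M_{(B)}$,
\begin{equation}\label{eq:extend}
f(w\gamma(b))=f(w)b\quad\text{holds for all $b\in\M(B)$ if it holds for all
$b\in B$.}
\end{equation}
Indeed, $f(w\gamma(m))b=f(w\gamma(mb))=f(w)mb$ for $m\in\M(B)$ and $b\in B$. In
particular, the morphisms of $M_{(B)}$ are $\M(B)$-linear.

A right module $V$ over any algebra $R$ is {\em firm} if $V\ox_RR\to V$ is
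bijective, and likewise on the left. If $R$ itself is firm, then the bimodules
firm on both sides form a monoidal category $({}_RM_R,\ox_R,R)$. We say that $R$
has {\em local units} if for any finitely many $r_i\in R$ there is an idempotent
$e\in R$ with $er_i=r_i=r_ie$. In that case every idempotent module is firm,
since $\sum v_ir_i=0$ gives $\sum v_i\ox_Rr_i=\sum v_ir_i\ox_Re=0$.

\section{The axioms and their symmetries}\label{sec:ax}

\begin{definition}[{\cite[Definitions 2.1 and 2.3]{BGL}}]
A {\em regular weak multiplier bialgebra} consists of an idempotent algebra $A$
with a non-degenerate multiplication, a multiplicative linear map
$\Delta:A\to\M(A\ox A)$, a linear map $\epsilon:A\to k$ and an idempotent
$E\in\M(A\ox A)$, such that the following hold for all $a,b,c\in A$.
\begin{itemize}
\item[(i)] The multipliers $T_1(a\ox b):=\Delta(a)(1\ox b)$, $T_2(a\ox
b):=(a\ox1)\Delta(b)$, $(1\ox b)\Delta(a)$ and $\Delta(b)(a\ox1)$ lie in
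$A\ox A$.
\item[(ii)] $(T_2\ox\id)(\id\ox T_1)=(\id\ox T_1)(T_2\ox\id)$.
\item[(iii)] $(\epsilon\ox\id)T_1(a\ox b)=ab=(\id\ox\epsilon)T_2(a\ox b)$.
\item[(iv)] $\Delta(A)(A\ox A)=E(A\ox A)$ and $(A\ox A)\Delta(A)=(A\ox A)E$.
\item[(v)] $(\Delta\ox\id)(E)=(E\ox1)(1\ox E)=(1\ox E)(E\ox1)=
(\id\ox\Delta)(E)$.
\item[(vi)] $(\epsilon\ox\id)((1\ox a)E(b\ox c))=
(\epsilon\ox\id)(\Delta(a)(b\ox c))$ and\\
$(\epsilon\ox\id)((a\ox b)E(1\ox c))=(\epsilon\ox\id)((a\ox b)\Delta(c))$.
\end{itemize}
\end{definition}

In (v), the maps $\Delta$, $\Delta\ox\id$ and $\id\ox\Delta$ have been extended
to multipliers by means of (iv). They take $1$ to $E$, $E\ox1$ and $1\ox E$,
respectively. Thus $E\Delta(a)=\Delta(a)=\Delta(a)E$, which we use without
comment. For $m,n\in\M(A)$ we have $(\Delta\ox\id)(m\ox n)=\Delta(m)\ox n$ by
(iv), as both sides absorb $E\ox1$ and they agree after multiplication by any
$\Delta(a)\ox b$. The same goes for $\id\ox\Delta$.

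On $a\ox b\ox c$, the two sides of (ii) are $(\Delta\ox\id)\Delta(b)$ and
$(\id\ox\Delta)\Delta(b)$, multiplied by $a\ox1\ox1$ on the left and by
$1\ox1\ox c$ on the right. So (ii) is equivalent to
\begin{equation}\label{eq:coass}
(\Delta\ox\id)\Delta(b)=(\id\ox\Delta)\Delta(b),\qquad\forall b\in A.
\end{equation}
Furthermore,
\begin{equation}\label{eq:counit}
(\epsilon\ox\id)((1\ox a)\Delta(b))=ab=(\id\ox\epsilon)(\Delta(a)(b\ox1)),
\end{equation}
since these equalities follow from (iii) after multiplication by any $c\in A$,
on the right and on the left, respectively.

\begin{lemma}\label{lem:basic}
For a regular weak multiplier bialgebra $A$, the formulae
$$
\pibarL(a)b:=(\epsilon\ox\id)((a\ox1)\Delta(b)),\qquad
b\pibarL(a):=(\epsilon\ox\id)((a\ox b)E)
$$
define a linear map $\pibarL:A\to\M(A)$. Put $p_L(a\ox b):=b\pibarL(a)$. Then
the following hold for all $a,b\in A$ and $x\in A\ox A$.
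\begin{itemize}
\item[(1)] $\epsilon(\pibarL(a)b)=\epsilon(ab)$, and $\pibarL(a)=0$ if and only
if $\epsilon(aA)=0$.
\item[(2)] $(ab\ox1)E=(\id\ox\pibarL)T_2(a\ox b)$. Hence $(a\ox1)E\in
A\ox\pibarL(A)$, and $\epsilon\ox\id$ takes this element to $\pibarL(a)$.
\item[(3)] $p_L(x\Delta(a))=p_L(x)a$ and $p_L((1\ox a)\Delta(b))=ab$.
\end{itemize}
\end{lemma}

\begin{proof}
The second equality in (vi) says that $\pibarL(a)$ is a multiplier.

(1). The equality follows from (iii), and it gives one implication. Conversely,
if $\epsilon(aA)=0$ then $\pibarL(a)bc=(\epsilon\ox\id)((a\ox1)T_1(b\ox c))=0$
for all $b,c\in A$.

(2). By (v), $(\Delta\ox\id)((b\ox c)E)=(\Delta(b)\ox c)(1\ox E)$ for any $c\in
A$. Multiply on the left by $a\ox1\ox1$ and apply $\id\ox\epsilon\ox\id$. By
(iii) the result is
$$
(ab\ox c)E=(1\ox c)\,(\id\ox\pibarL)T_2(a\ox b),
$$
and $1\ox c$ can be cancelled. The remaining claims follow from $A=A^2$ and the
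formula for $b\pibarL(a)$.

(3). Since $p_L(x)=(\epsilon\ox\id)(xE)$, these are the second equality in (vi)
and the first one in \eqref{eq:counit}.
\end{proof}

Let $A^\op$ be obtained from $A$ by reversing the multiplication, and $A^\cop$
by flipping the tensor factors in $\Delta$ and $E$.

\begin{lemma}\label{lem:sym}
If $A$ is a regular weak multiplier bialgebra, then so are $A^\op$ and
$A^\cop$.
\end{lemma}

\begin{proof}
Both operations preserve (i), (iv), (v) and \eqref{eq:coass}, and turn (iii)
into \eqref{eq:counit}. Passing to $A^\op$ interchanges the two equalities in
(vi), which settles this case. By parts (2) and (1) of Lemma \ref{lem:basic},
for all $a,b,c,d\in A$,
$$
(\id\ox\epsilon)((da\ox1)E(b\ox c))=(\id\ox\epsilon)((d\ox1)\Delta(a)(b\ox c)).
$$
Cancelling $d$ gives the first equality in (vi) for $A^\cop$. The same argument
applied to $A^\op$ gives the second one.
\end{proof}

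\section{The base algebra and fullness}\label{sec:base}

Denote by $\piR$ and $\pibarR$ the maps $A\to\M(A)$ which Lemma
\ref{lem:basic} associates to $A^\cop$ and to $(A^\cop)^\op$, respectively. Put
$p_R(a\ox b):=a\piR(b)$. Then that lemma gives the following, for all $a,b\in A$
and $x\in A\ox A$.
\begin{align}
&\piR(a)b=(\id\ox\epsilon)((1\ox a)\Delta(b)),&&
b\pibarR(a)=(\id\ox\epsilon)(\Delta(b)(1\ox a)),\label{eq:pi}\\
&\piR(a)=0\ \Leftrightarrow\ \epsilon(aA)=0,&&
\pibarR(b)=0\ \Leftrightarrow\ \epsilon(Ab)=0,\label{eq:ker}\\
&\epsilon(\piR(a)b)=\epsilon(ab),&&
\epsilon(a\pibarR(b))=\epsilon(ab),\label{eq:eps}\\
&(1\ox a)E\in\piR(A)\ox A,&& E(1\ox a)\in\pibarR(A)\ox A,\label{eq:legs}\\
&\piR(a)=(\id\ox\epsilon)((1\ox a)E),&&
\pibarR(a)=(\id\ox\epsilon)(E(1\ox a)),\label{eq:slice}\\
&p_R(x\Delta(a))=p_R(x)a,&& p_RT_2(a\ox b)=ab.\label{eq:p}
\end{align}
The {\em (right) base algebra} is $R:=\piR(A)$. The comultiplication is called
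{\em right full} if the elements $(\id\ox\omega)T_1(a\ox b)$ span $A$, where
$a,b\in A$ and $\omega$ runs over the linear functionals on $A$. It is {\em left
full} if the elements $(\omega\ox\id)T_2(a\ox b)$ span $A$.

\begin{theorem}\label{thm:full}
For any regular weak multiplier bialgebra $A$, we have $\piR(A)=\pibarR(A)$,
and the comultiplication is right and left full.
\end{theorem}

\begin{proof}
Let $a\in A$. By \eqref{eq:legs}, $x:=(1\ox a)E$ lies in $\M(A)\ox A$, and
$$
x(1\ox b)=(1\ox a)\big(E(1\ox b)\big)\in\pibarR(A)\ox A,\qquad\forall b\in A.
$$
The right multiplications by the elements $b$ have zero common kernel in $A$.
So $x\in\pibarR(A)\ox A$ by Lemma \ref{lem:leg}, and $\piR(a)\in\pibarR(A)$ by
\eqref{eq:slice}. Passing to $A^\op$ gives the opposite inclusion.

By \eqref{eq:p}, $p_R$ is surjective. Hence $A=A\piR(A)=A\pibarR(A)$, and by
\eqref{eq:pi} this is the span of the elements $(\id\ox\epsilon)T_1(a\ox b)$.
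Left fullness of $A$ is right fullness of $(A^\cop)^\op$.
\end{proof}

\begin{lemma}\label{lem:coproduct}
For a regular weak multiplier bialgebra $A$, and any $a\in A$ and $r\in R$,
$$
\Delta(r)=(1\ox r)E=E(1\ox r)\qquad\text{and}\qquad\piR(ar)=\piR(a)r.
$$
In particular, $R$ is a subalgebra of $\M(A)$.
\end{lemma}

\begin{proof}
Let $r=\piR(c)$ and $(1\ox c)E=\sum r_i\ox c_i\in R\ox A$. Applying
$\Delta\ox\id$ and using (v),
$$
\sum\Delta(r_i)\ox c_i=\sum(1\ox r_i)E\ox c_i=\sum E(1\ox r_i)\ox c_i.
$$
Apply $\epsilon$ to the last factor to get the first claim. It gives
$\Delta(rb)=(1\ox r)\Delta(b)$, so $\piR(ar)b=\piR(a)rb$ for all $b\in A$ by
\eqref{eq:pi}.
\end{proof}

\section{Separable Frobenius structure of the base algebra}\label{sec:sF}

A coalgebra $(R,\delta,\varepsilon)$, with $\delta(r)=r_1\ox r_2$ (summation
understood), is {\em coseparable} if $\delta$ has a bicomodule retraction. It is
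{\em co-Frobenius} if it embeds in the convolution algebra $R^*$ as a left and
as a right $R^*$-module, the actions being $f\rightharpoonup r=r_1f(r_2)$ and
$r\leftharpoonup f=f(r_1)r_2$. A {\em firm Frobenius algebra} \cite{BoGT} is a
firm algebra with a coalgebra structure whose comultiplication is a bimodule
map. A functional $\varepsilon$ on an algebra $R$ is {\em faithful} if each of
$\varepsilon(rR)=0$ and $\varepsilon(Rr)=0$ implies $r=0$.

\begin{proposition}\label{prop:frob}
Let $\varepsilon$ be a faithful functional on an algebra $R$. Assume that for
each $r\in R$ there is an element $\delta(r)=r_1\ox r_2$ of $R\ox R$ such that
\begin{equation}\label{eq:transpose}
r_1\varepsilon(r_2s)=rs\quad\forall s\in R,\qquad\text{and}\qquad r_1r_2=r.
\end{equation}
Then the following assertions hold.
\begin{itemize}
\item[(1)] Every finite subset of $R$ lies in a finite dimensional two-sided
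ideal having a unit. In particular, $R$ has local units, so it is firm and its
multiplication is non-degenerate.
\item[(2)] $(R,\delta,\varepsilon)$ is a coalgebra and $\delta$ is a bimodule
section of the multiplication. Thus $R$ is a coseparable coalgebra and a firm
Frobenius algebra.
\item[(3)] This coalgebra is co-Frobenius, and there is a unique algebra
automorphism $\vartheta$ of $R$ such that
$\varepsilon(sr)=\varepsilon(\vartheta(r)s)$ for all $r,s\in R$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:transpose},
$\varepsilon(tr_1)\varepsilon(r_2s)=\varepsilon(trs)$ for all $s,t\in R$. So by
faithfulness,
\begin{equation}\label{eq:transpose'}
\varepsilon(tr_1)r_2=tr,\qquad\forall t\in R.
\end{equation}

(1). By \eqref{eq:transpose} and \eqref{eq:transpose'}, the spaces $rR$ and $Rr$
are finite dimensional for every $r$, hence so is $RrR$. By the same equalities
and Lemma \ref{lem:leg}, $\delta(r)\in rR\ox Rr$. Therefore
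$$
r=r_1r_2=rur\qquad\text{for some }u\in R.
$$
In particular $r=(ru)r(ur)\in RrR$, so any finite subset lies in a finite
dimensional ideal $I$. If $r\in I$, then $rR=rurR\subseteq rI$. Hence the form
$\varepsilon(rs)$ is non-degenerate on $I$, and there is $e\in I$ with
$\varepsilon(re)=\varepsilon(r)$ for all $r\in I$. Replacing $r$ by $tr$, for
arbitrary $t\in R$, gives $re=r$. Then $\varepsilon(res)=\varepsilon(rs)$ for
$r,s\in I$ gives $es=s$. So $e$ is a unit of $I$, and $et=ete=te$ for all $t\in
R$.

(2). By Lemma \ref{lem:leg}, the first condition in \eqref{eq:transpose}
determines $\delta(r)$. Hence $\delta$ is linear, $\delta(tr)=tr_1\ox r_2$ and
$\delta(rt)=r_1\ox r_2t$. For all $s,t\in R$, the map
$\varepsilon(t-)\ox\id\ox\varepsilon(-s)$ takes both $(\delta\ox\id)\delta(r)$
and $(\id\ox\delta)\delta(r)$ to $trs$, so $\delta$ is coassociative by Lemma
\ref{lem:leg}. For $r\in I$ as above we have $\delta(r)\in I\ox I$, so the
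counit axioms are \eqref{eq:transpose} and \eqref{eq:transpose'} with $s=t=e$.
The multiplication is a retraction of $\delta$ by assumption, and the
equalities $rs_1\ox s_2=\delta(rs)=r_1\ox r_2s$ say that it is a bicomodule map.

(3). For $f\in R^*$ we have
$f(r_1)\varepsilon(r_2s)=f(rs)=\varepsilon(rs_1)f(s_2)$. This says that the
injections $s\mapsto\varepsilon(-s)$ and $r\mapsto\varepsilon(r-)$ of $R$ into
$R^*$ are left and right $R^*$-linear, respectively.

On each finite dimensional ideal $I$, the non-degenerate form gives a linear
bijection $\vartheta$ with $\varepsilon(sr)=\varepsilon(\vartheta(r)s)$ for
$r,s\in I$. Substituting $es=se$ for $s$ shows that this equality holds for all
$s\in R$. By faithfulness it determines $\vartheta(r)$, so these bijections glue
to a bijection of $R$. It is multiplicative because
$\varepsilon(srt)=\varepsilon(\vartheta(t)sr)=
\varepsilon(\vartheta(r)\vartheta(t)s)$.
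\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a regular weak multiplier bialgebra over a field and $R=\piR(A)$. The
formulae
$$
\varepsilon(\piR(a))=\epsilon(a),\qquad
\delta(\piR(ab))=(\piR\ox\piR)T_2(a\ox b)
$$
define linear maps $\varepsilon:R\to k$ and $\delta:R\to R\ox R$ for which all
assertions of Proposition \ref{prop:frob} hold. In particular, $R$ is a
coseparable co-Frobenius coalgebra and a firm Frobenius algebra, with a
non-degenerate multiplication, idempotent local units and a unique Nakayama
automorphism $\vartheta$.
\end{theorem}

\begin{proof}
By \eqref{eq:ker} and Theorem \ref{thm:full},
$$
\langle\piR(a),\pibarR(c)\rangle:=\epsilon(ac)
$$
is a well defined bilinear form on $R$, non-degenerate on both sides. By
\eqref{eq:eps}, $\langle\piR(a),s\rangle=\epsilon(as)$ for all $s\in R$. Write
$T_2(a\ox b)=\sum a_i\ox b_i$ and $r_i:=\piR(b_i)$. For $s=\pibarR(c)$, the
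equalities \eqref{eq:pi} and \eqref{eq:p} give
$$
abs=\sum a_i\epsilon(b_ic)=\sum a_i\langle r_i,s\rangle
\qquad\text{and}\qquad ab=\sum a_ir_i.
$$
Since $A=A^2$, for every $d\in A$ there is thus an element $\sum d_i\ox r_i$ of
$A\ox R$ such that
\begin{equation}\label{eq:key}
ds=\sum d_i\langle r_i,s\rangle\quad\forall s\in R,\qquad\text{and}\qquad
d=\sum d_ir_i.
\end{equation}
By the first equality and Lemma \ref{lem:leg}, this element lies in $dR\ox R$.
By the second one, $d=ds$ for some $s\in R$. Then
$\epsilon(d)=\langle\piR(d),s\rangle$, which vanishes if $\piR(d)=0$. So
$\varepsilon$ is well defined. By Lemma \ref{lem:coproduct},
$$
\varepsilon(\piR(a)s)=\varepsilon(\piR(as))=\epsilon(as)=
\langle\piR(a),s\rangle,\qquad\forall a\in A,\ s\in R,
$$
so $\varepsilon$ is faithful. Applying the right $R$-linear map $\piR$ to
\eqref{eq:key}, we obtain \eqref{eq:transpose} for $r=\piR(d)$ and
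$\delta(r)=\sum\piR(d_i)\ox r_i$. Thus Proposition \ref{prop:frob} applies, and
the case $d=ab$ is the stated formula for $\delta$.
\end{proof}

These are the counit and the comultiplication of \cite[Proposition 4.1 and
(4.1)]{BGL}. So we have proved \cite[Theorems 4.4 and 4.6]{BGL} without assuming
fullness. Applying Theorems \ref{thm:full} and \ref{thm:main} to $A^\cop$ gives
the corresponding result \cite[Theorem 4.7]{BGL} for the left base algebra
$\pibarL(A)$.

\section{The monoidal category of modules}\label{sec:mod}

By Lemma \ref{lem:basic}~(1) and \eqref{eq:ker}, the maps $\piR$ and $\pibarL$
have the same kernel, the right ideal $N:=\{a\in A\mid\epsilon(aA)=0\}$. So there
is a linear map
$$
\tau:R\to\M(A),\qquad\piR(a)\mapsto\pibarL(a).
$$
Lemma \ref{lem:coproduct} for $A^\cop$ says that, for $r\in R$ and $a\in A$,
\begin{equation}\label{eq:left}
\Delta(\tau(r))=(\tau(r)\ox1)E\qquad\text{and}\qquad
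\pibarL(a\tau(r))=\pibarL(a)\tau(r).
\end{equation}

\begin{lemma}\label{lem:tau}
For a regular weak multiplier bialgebra $A$, and any $r,s\in R$ and $a\in A$, the
following hold.
\begin{itemize}
\item[(1)] $(r\ox1)E=(1\ox\tau(r))E$ and $\piR(a\tau(r))=r\piR(a)$.
\item[(2)] $\tau(rs)=\tau(s)\tau(r)$ and $r\tau(s)=\tau(s)r$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Let $r=\piR(a')$. Evaluate (ii) on $b\ox c\ox d$ and apply
$\id\ox\epsilon(a'-)\ox\id$. By \eqref{eq:pi} and the definition of $\pibarL$,
this gives
$$
(br\ox1)\Delta(c)(1\ox d)=(b\ox\tau(r))\Delta(c)(1\ox d).
$$
Cancel $b$ and $d$ and use (iv) to get the first equality. For the second one,
multiply the first on the left by $1\ox a$ and apply $\id\ox\epsilon$.

(2). Let $s=\piR(a)$. By (1) and \eqref{eq:left},
$\tau(rs)=\pibarL(a\tau(r))=\tau(s)\tau(r)$. For the last claim, multiply
$(1\ox r)E=E(1\ox r)$ on the left by $a\ox1$ and apply $\epsilon\ox\id$.
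\end{proof}

Any $V\in M_{(A)}$ is an $\M(A)$-module. So by Lemma \ref{lem:tau}~(2) it is an
$R$-bimodule via
$$
r\cdot v\cdot s:=v\tau(r)s.
$$
Since $p_R$ and $p_L$ are surjective, $AR=A=A\tau(R)$. Hence $V$ is an
idempotent $R$-module on both sides, and it is firm because $R$ has local units.
This defines a faithful functor $U:M_{(A)}\to{}_RM_R$ which leaves the
underlying spaces and maps unchanged. It is the functor of \cite[Proposition
5.2]{BGL}.

\begin{theorem}\label{thm:mod}
For any regular weak multiplier bialgebra $A$ over a field, the category
$M_{(A)}$ has a monoidal structure for which $U:M_{(A)}\to{}_RM_R$ is strict
monoidal.
\end{theorem}

\begin{proof}
{\em The product.} Let $V,W\in M_{(A)}$ and let $\pi:V\ox W\to V\ox_RW$ be the
canonical surjection. We claim that for $y\in V\ox W$,
\begin{equation}\label{eq:tensor}
\pi(yE)=\pi(y),\qquad\text{and}\qquad\pi(y)=0\ \Leftrightarrow\ yE=0.
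\end{equation}
For $y=vab\ox w$ and $T_2(a\ox b)=\sum a_i\ox b_i$, Lemma \ref{lem:basic}~(2)
and \eqref{eq:p} give
$$
\pi(yE)=\sum va_i\ox_Rw\pibarL(b_i)=\sum va_i\piR(b_i)\ox_Rw=\pi(y).
$$
This proves the equality and one implication. The other one holds because
$y\mapsto yE$ is $R$-balanced by Lemma \ref{lem:tau}~(1).

By \eqref{eq:tensor}, $\pi(y)a:=\pi(y\Delta(a))$ is a well defined $A$-action on
$V\ox_RW$. It is idempotent, since $(V\ox W)\Delta(A)=(V\ox W)E$ by (iv). It is
non-degenerate: if $\pi(y)A=0$, then $y\Delta(A)=0$ by \eqref{eq:tensor}, so
$yE(A\ox A)=0$ by (iv), so $yE=0$. By \eqref{eq:extend}, the formula for the
action holds for all $a\in\M(A)$. Taking $a=s\in R$ and $a=\tau(r)$, we see from
Lemma \ref{lem:coproduct}, \eqref{eq:left} and \eqref{eq:tensor} that $U$ takes
this module to the bimodule $UV\ox_RUW$. For morphisms $f$ and $g$ of $M_{(A)}$,
the map $f\ox g$ is $\M(A\ox A)$-linear, so $f\ox_Rg$ is $A$-linear.

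{\em The unit.} Regard $R\cong A/N$ as a quotient of the right module $A$. It is
idempotent as $A$ is. It is non-degenerate, since $aA\subseteq N$ implies
$\epsilon(aA)=\epsilon(aA^2)=0$. A multiplier $m$ acts on it by
$\piR(a)\mapsto\piR(am)$. So $U$ takes it to the regular bimodule $R$, by Lemma
\ref{lem:coproduct} and Lemma \ref{lem:tau}~(1).

{\em The constraints.} It remains to see that the constraints of ${}_RM_R$ are
$A$-linear on objects of $M_{(A)}$. Their naturality and coherence are then
inherited, because $U$ is faithful.

For $y\in V\ox W\ox Z$, the equality
$$
(\pi\ox\id)(y)\,X=(\pi\ox\id)\big(y\,(\Delta\ox\id)(X)\big)
$$
holds for $X\in A\ox A$ by definition, hence for $X=\Delta(a)$ by
\eqref{eq:extend}. So the action of $a$ on $(V\ox_RW)\ox_RZ$ is induced by that
of $(\Delta\ox\id)\Delta(a)$ on $V\ox W\ox Z$. Likewise, its action on
$V\ox_R(W\ox_RZ)$ is induced by $(\id\ox\Delta)\Delta(a)$. The associator is
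induced by the identity map of $V\ox W\ox Z$, so it is $A$-linear by
\eqref{eq:coass}.

For $v\in V$, the map $h_v:A\ox A\to V\ox R$, $a\ox b\mapsto va\ox\piR(b)$ is
$A\ox A$-linear, hence $\M(A\ox A)$-linear. The images of these maps span $V\ox
R$. The constraint $V\ox_RR\to V$ takes $\pi h_v(x)$ to $vp_R(x)$. By
\eqref{eq:p}, it therefore takes $(\pi h_v(x))c=\pi h_v(x\Delta(c))$ to
$vp_R(x)c$ for all $c\in A$, so it is $A$-linear. For $R\ox_RV\to V$ the same
argument applies, with the maps $a\ox b\mapsto\piR(a)\ox vb$, the map $p_L$ and
Lemma \ref{lem:basic}~(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrams}
L. Abrams, {\em Modules, comodules, and cotensor products over Frobenius
algebras}, J. Algebra 219 (1999), 201--213.

\bibitem{Bo}
G. B\"ohm, {\em Comodules over weak multiplier bialgebras}, arXiv:1311.2730.

\bibitem{BoGT}
G. B\"ohm and J. G\'omez-Torrecillas, {\em Firm Frobenius monads and firm
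Frobenius algebras}, arXiv:1304.6541.

\bibitem{BGLack}
G. B\"ohm, J. G\'omez-Torrecillas and S. Lack, {\em Weak multiplier bimonoids},
arXiv:1603.05702.

\bibitem{BGL}
G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella, {\em Weak multiplier
bialgebras}, arXiv:1306.1466, version of October 2013.

\bibitem{WHAI}
G. B\"ohm, F. Nill and K. Szlach\'anyi, {\em Weak Hopf algebras I. Integral
theory and $C^*$-structure}, J. Algebra 221 (1999), 385--438.

\bibitem{CDN}
F. Casta\~no Iglesias, S. D\u{a}sc\u{a}lescu and C. N\u{a}st\u{a}sescu, {\em
Symmetric coalgebras}, arXiv:math/0311003.

\bibitem{KaVD}
B.-J. Kahng and A. Van Daele, {\em The Larson--Sweedler theorem for weak
multiplier Hopf algebras}, arXiv:1406.0299, version of March 2016.

\bibitem{Nill}
F. Nill, {\em Axioms for weak bialgebras}, arXiv:math/9805104.

\bibitem{TiVD}
T. Timmermann and A. Van Daele, {\em Multiplier Hopf algebroids arising from
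weak multiplier Hopf algebras}, arXiv:1406.3509.

\bibitem{VD}
A. Van Daele, {\em Separability idempotents and multiplier algebras},
arXiv:1301.4398, version of September 2015.

\bibitem{VDW}
A. Van Daele and S. Wang, {\em Weak multiplier Hopf algebras. Preliminaries,
motivation and basic examples}, arXiv:1210.3954.

\end{thebibliography}

\end{document}
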